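\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}}

\title{Minimum Radius-Sum Partitions in Fixed Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ points in $\Reals^d$ and an integer $k$, we want to split the points into at most $k$ clusters so that the radii of their smallest enclosing balls have minimum sum. The fastest known exact algorithm takes about $n^{k-1}$ time in the plane. For large $k$, the only explicit planar bound we know of is $O(n^{881})$, and it concerns the variant with centers at input points. We give a randomized exact algorithm that handles every $k$ in $\Ot(k^2n^{3d+3})$ time for fixed $d$, which is $\Ot(k^2n^9)$ in the plane. We also show that $f(d)\cdot n^{o(d)}$ time is impossible under the Exponential Time Hypothesis, so the exponent is optimal up to a constant factor.
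\end{abstract}

\section{Introduction}
In a geometric clustering problem one is handed a point set $P$ and a number $k$, and looks for the cheapest way to divide $P$ into at most $k$ groups. Each group is charged for its size, and the charges are combined by taking their maximum or their sum. When size means the radius of the smallest enclosing ball, the maximum gives the $k$-center problem, which is NP-hard already in the plane~\cite{ms}. The sum gives the \emph{minimum radius-sum problem}, the subject of this paper. Equivalently, we must cover $P$ by at most $k$ balls, with arbitrary centers, of minimum total radius.

Sums are often more tractable than maxima, because clusters that come too close can be merged at no cost. For the sum of the convex-hull perimeters in the plane, Abrahamsen, M.~de Berg, Buchin, Mehr, and Mehrabi~\cite{abbmm} turned this into a near-linear algorithm for $k=2$, and a polynomial algorithm is known for arbitrary $k$~\cite{fencing}.

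\medskip
For radii, Capoyleas et al.~\cite{crw} gave a planar algorithm with running time $n^{O(k)}$ in 1991, and Eppstein~\cite{epp} solved the case $k=2$ in near-quadratic time. Gibson et al.~\cite{gkkpv} later proved that the variant in which the centers must belong to $P$ is polynomial even if $k$ is part of the input. Their planar algorithm takes $O(n^{881})$ time (see~\cite{fencing,abmnt}). For the same variant in $\Reals^d$, Banerjee et al.~\cite{bbgh} obtained the bound $n^{O(d\log d)}$ (see the summary in~\cite{bbgh2}).

Abrahamsen, S.~de Berg, Meijer, Nusser, and Theocharous~\cite{abmnt} returned to arbitrary centers, and gave planar algorithms that are near-linear for $k=2$ and near-quadratic for $k=3$. They expect the method of Gibson et al.\ to extend to arbitrary centers at the price of further polynomial factors. They single out a fast exact algorithm for general $k$ as a central open problem, and argue that a large reduction of the exponent will take a better understanding of separators. Most recently, da Fonseca and Gerard~\cite{fg} solved the problem for every fixed $k$, in $\Ot(n^{k-1})$ time in the plane and in slightly less than $n^k$ time in $\Reals^d$. Here and below, $\Ot$ hides factors polylogarithmic in $n$. The known exponents thus either grow with $k$ or are very large. Can one small exponent serve for all $k$, and how must it depend on $d$?

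\subsection{Our contribution}
We show that the exponent $3d+3$ suffices for all $k$, and that linear growth in $d$ is necessary.

The plan comes from the algorithm for perimeters~\cite{abbmm}. Its key idea is a dichotomy: either one of constantly many canonical orientations separates the optimal clusters, or optimality forces enough structure to isolate a cluster in a canonical polygon of the right scale. For perimeters, the structure is a large distance between the clusters. This fails for radii, since two densely sampled disks that almost touch can form an optimal solution. We prove a different dichotomy, which applies to any subfamily of the optimal balls. Either many hyperplanes of some canonical orientation split the subfamily, or it is \emph{tight}, which implies that its total radius nearly equals the radius of its enclosing ball. In the tight case, many hyperplanes of some canonical orientation meet exactly one ball, which we guess and remove.

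The difficulty is that removed balls must be remembered, and each of them adds $d+1$ to the exponent. Our main theorem says that, for suitable cuts, a tight subfamily has at most \emph{two} removed balls next to it, in any dimension. Hence we never deal with more than three balls at once.

The resulting algorithm takes $\Ot(k^2n^{3d+3})$ time and is correct with high probability. A deterministic version takes $O(n^{3d+3}\log n)$ time for fixed $k$. This improves on~\cite{fg} for every fixed $k\geq 11$ in the plane, and for $k\geq 3d+4$ when $d\geq3$. The hidden constants, including the exponent of the logarithm in the randomized bound, depend on $d$ and are enormous, so we do not claim a practical algorithm. Our second result excludes running time $f(d)\cdot n^{o(d)}$ under the Exponential Time Hypothesis (ETH).

Several other ingredients are borrowed. Dynamic programming over regions crossed by few optimal balls is due to Gibson et al.~\cite{gkkpv}. Randomly shifted grids go back to Arora~\cite{arora}, and families of random partitions were applied to sums of radii in~\cite{bbgh}. Lemma~\ref{le:tight} is a stability version of the covering theorem of Goodman and Goodman~\cite{gg}, and its proof extends a calculation in~\cite{fg}.

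We work in the real RAM with square roots, so sums of radii can be compared in constant time. We assume that we can draw uniform random reals and, as for compressed quadtrees, round a number to a power of two or to a multiple of one.

\section{The exact algorithm}
Fix $d\geq2$, and let $P$ be a set of $n>k$ points in $\Reals^d$. Balls are closed and may have radius zero. We write $r(B)$ for the radius of $B$. For a finite family $S$ of balls, let $W(S)$ be the sum of their radii, let $D(S)$ be the smallest ball containing their union, and let $R(S):=r(D(S))$.

Fix an optimal cover $\BB$ with as few balls as possible. Replacing a subfamily by its enclosing ball cannot lower the cost, so
\begin{equation}\label{eq:merge}
W(S)\leq R(S)\qquad\text{for every non-empty } S\subseteq\BB,
\end{equation}
and the inequality is strict if $|S|\geq2$. In particular, the balls of $\BB$ are pairwise disjoint. Each $B\in\BB$ is the smallest enclosing ball of $P\cap B$. Hence it belongs to the set $\CC$ of smallest enclosing balls of at most $d+1$ points of $P$, and $|\CC|=O(n^{d+1})$. We write $P(S)$ for the set of points of $P$ covered by $S$.

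\subsection{Geometric properties of an optimal cover}
Let $\eps>0$ be a sufficiently small absolute constant, and let $\delta:=\eps^{1/4}$. Let $U=-U$ be a finite set of unit vectors such that every unit vector is within distance $\eps$ of one of them. These are the \emph{canonical directions}. For every vector $x$, some $u\in U$ satisfies $\ip xu\geq(1-\eps^2/2)|x|$.

The \emph{height} of a point $x$ in direction $u$ is $\ip xu$. The heights of the points of a ball $B$ form an interval of length $2r(B)$. For a family $S$, let $m_u(a)$ be the number of these intervals that contain $a$. The \emph{span} of $S$ is the smallest interval containing them all; it has length $w_u(S)$ and upper endpoint $h_u(S)$. Let $\gamma_u(S)$ be the measure of the \emph{gaps}, the part of the span where $m_u=0$. The \emph{excess} is $e_u(S):=\int(m_u-1)^+$. Then
\begin{equation}\label{eq:identity}
2W(S)=w_u(S)-\gamma_u(S)+e_u(S).
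\end{equation}
A family with $R(S)>0$ is \emph{loose} if $\gamma_u(S)>\eps R(S)$ for some $u\in U$, and \emph{tight} otherwise. For loose $S$ we fix a direction $u(S)\in U$ maximizing $\gamma_u(S)$, and for tight $S$ one minimizing $e_u(S)$.

We decompose $\BB$ by a \emph{cut tree}. Its nodes are subfamilies of $\BB$, and its root is $\BB$. A node $S$ with $|S|\geq2$ may be \emph{cut} by a hyperplane $\ip x{u(S)}=a$. The balls of $S$ that meet the hyperplane are \emph{removed} at $S$. The balls strictly on one side form a child of $S$, provided there are any.

The \emph{territory} $K(S)$ of a node is the set of points $x$ that lie on the same closed side as $S$ of the cut of every proper ancestor, and satisfy
\[
\ip xu\leq h_u(S)+\eps R(S)\qquad\text{for all }u\in U.
\]
A \emph{neighbor} of $S$ is a ball of $\BB\setminus S$ that meets $K(S)$. The following facts are immediate.
\begin{itemize}
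\item $K(S)$ lies within distance $(1+2\eps)R(S)$ of the center of $D(S)$.
\item The territory of a child is contained in the territory of its parent.
\item Every neighbor of $S$ was removed at a proper ancestor of $S$. It is a neighbor of all nodes on the path from that ancestor to $S$, except for the ancestor itself.
\end{itemize}

In a cut tree we allow cuts only at \emph{good} heights, defined as follows with $u:=u(S)$. For loose $S$, a height is good if it lies in a gap. For tight $S$, a height $a$ is good if
\begin{description}
\item[(G1)] $a$ lies in the middle half of the span, and $m_u(a)=1$;
\item[(G2)] $\int_I(m_u-1)^+\leq\delta|I|$, and hence $\int_I m_u\leq(1+\delta)|I|$, for every interval $I\ni a$;
\item[(G3)] the removed ball $B$ satisfies $r(B)+\dist(B,B')\geq R(S)/20$ for every neighbor $B'$ of $S$.
\end{description}
Thus no ball is removed at a loose node, and exactly one is removed at a tight node that is cut. In both cases the children have fewer balls than $S$.

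\begin{theorem}\label{th:structure}
Every node $S$ of a cut tree has the following properties.
\begin{enumerate}[(i)]
\item $S$ has at most three neighbors, and at most two if it is tight.
\item If $S$ is tight, no point of $K(S)$ is within distance $R(S)/1000$ of two neighbors.
\item If $|S|\geq2$, the good heights for $S$ have measure at least $\eps R(S)$.
\end{enumerate}
\end{theorem}

The proof runs as follows. A tight node has almost no slack in~\eqref{eq:merge}. We deduce that its neighbors barely enter its enclosing ball, and that two neighbors cannot approach it at the same place. After a tight node is cut, each tight descendant lives in a noticeably smaller ball, essentially nested in the old one. Such a ball is close to the old boundary in at most one place, so the descendant loses one of any two old neighbors. We begin with the slack.

\begin{lemma}\label{le:tight}
Every tight family $S$ of balls satisfies $W(S)\geq(1-3\eps)R(S)$. If also $W(S)\leq R(S)$, then $e_{u(S)}(S)\leq4\delta^2R(S)$.
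\end{lemma}
\begin{proof}
We omit the argument $S$. The union of the balls has diameter at least $R$, so $w_u\geq(1-\eps)R$ for some $u\in U$, and \eqref{eq:identity} gives $2W\geq R/2$. Let $z$ be the average of the centers, weighted by the radii. Some point of the union is at distance at least $R$ from $z$, so we can fix $u\in U$ with $h_u-\ip zu\geq(1-\eps)R$.

On the span we have $0\leq h_u-a\leq w_u$ and $m_u\leq1+(m_u-1)^+$. Using~\eqref{eq:identity},
\[
2W(h_u-\ip zu)=\int(h_u-a)\,m_u(a)\,da\leq\frac{w_u^2}2+w_ue_u=2W^2-\frac{(2W-w_u)^2}2+w_u\gamma_u .
\]
Moreover $\gamma_u\leq\eps R$ and $w_u\leq2W+\gamma_u\leq4W$. Dividing by $2W$ yields
\[
(1-3\eps)R+\frac{(2W-w_u)^2}{4W}\leq W,
\]
which proves the first claim. If $W\leq R$, it also gives $(2W-w_u)^2\leq12\eps R^2$. Then $e_u=2W-w_u+\gamma_u\leq4\sqrt\eps R$, and $u(S)$ has no larger excess.
\end{proof}

The next lemma keeps removed balls away from the center of a tight node. For large balls this follows from optimality, and for small ones from~(G2).

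\begin{lemma}\label{le:depth}
Let $T$ be a tight node and $R:=R(T)$. Let $D^*$ be a ball with center $c^*$ and radius $R^*\leq(1+7\eps)R$ that contains all balls of $T$. If $B$ was removed at a proper ancestor of $T$, then $\dist(c^*,B)\geq(1-5\delta)R$.
\end{lemma}
\begin{proof}
Recall that $W(T)\geq(1-3\eps)R$. There are two cases.
\begin{itemize}
\item \emph{Case (A): $r(B)\geq\delta R$.} Here $W(T)+r(B)$ exceeds both $R^*$ and $r(B)$. By~\eqref{eq:merge} for $T\cup\{B\}$, neither of $D^*$ and $B$ contains the other. Their enclosing ball therefore has radius $(R^*+r(B)+|c^*-c|)/2$, where $c$ is the center of $B$. This radius is at least $W(T)+r(B)$, so
\[
\dist(c^*,B)\geq|c^*-c|-r(B)\geq2W(T)-R^*\geq(1-13\eps)R.
\]
\item \emph{Case (B): $r(B)<\delta R$.} Let $B$ be removed by a cut at height $a$, and orient the direction so that $T$ lies below the cut. Let $b$ be the lowest height attained by a ball of $T$. Applying (G2) to $[b,a]$ gives $2W(T)\leq(1+\delta)(a-b)$. The height of $c^*$ is at most $b+R^*$, and all points of $B$ have height at least $a-2\delta R$. Hence
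\[
\dist(c^*,B)\geq\frac{2W(T)}{1+\delta}-R^*-2\delta R\geq(1-5\delta)R.\qedhere
\]
\end{itemize}
\end{proof}

\begin{lemma}\label{le:apart}
If $T$ is a tight node, then no point of $K(T)$ is within distance $R(T)/1000$ of two neighbors of $T$.
\end{lemma}
\begin{proof}
Let $R:=R(T)$, and suppose $x\in K(T)$ is within distance $0.001R$ of neighbors $B$ and $B'$, where $B$ was removed first. The node at which $B'$ was removed has $B$ as a neighbor and contains $T$. So (G3) gives $r(B')\geq R/20-0.002R=0.048R$.
\begin{itemize}
\item \emph{Case (A): $r(B)\geq0.01R$.} Three balls with a common point $x$ and radii $\rho_1\geq\rho_2\geq\rho_3$, where $\rho_1>0$, fit in a ball of radius $\rho_1+\rho_2$. Indeed, take $x$ as the origin and let $c_1$ be the center of the largest ball. The ball of radius $\rho_1+\rho_2$ around $(1-\rho_2/\rho_1)c_1$ contains the largest ball, and also all points within distance $2\rho_2$ of $x$.

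Apply this to $D(T)$, $B$, and $B'$, with each radius increased by $0.001R$. By~\eqref{eq:merge},
\[
W(T)+r(B)+r(B')\leq R+r(B)+r(B')-\min\{R,r(B),r(B')\}+0.002R .
\]
The minimum is therefore at most $(0.002+3\eps)R$, although it is at least $0.01R$.

\item \emph{Case (B): $r(B)<0.01R$.} Let $B$ be removed at the node $T_0$ by a cut at height $a$. The ball $B'$ and the balls of $T$ belong to $T_0$ and lie on one side of the cut, say below it. The height of $x$ is at least $a-0.021R$. The balls of $T$ lie within distance $(2+2\eps)R$ of $x$, so their intervals are contained in $I:=[a-2.03R,\,a]$.

The interval of $B'$ has length at least $0.096R$, and its upper endpoint is in $[a-0.022R,\,a]$. Hence at least $0.096R$ of it lies in $I$. For the function $m_u$ of $T_0$ we obtain
\[
\int_I m_u\geq2W(T)+0.096R\geq2.09R>(1+\delta)|I|,
\]
which contradicts (G2).\qedhere
\end{itemize}
\end{proof}

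\begin{lemma}\label{le:two}
A tight node has at most two neighbors.
\end{lemma}
\begin{proof}
Suppose the tight node $T'$ has three neighbors $B,B',B''$. Let $B''$ be the last of them to be removed, at the tight node $T$. Then $B$ and $B'$ are neighbors of $T$. Put $R:=R(T)$ and $R':=R(T')$.

We first compare the radii. The span of $T$ has length at most $2R$, and $T'$ lies on one side of a cut in its middle half. By Lemma~\ref{le:tight} for $T$, we have $2W(T')\leq\frac32R+4\delta^2R$. The same lemma for $T'$ then gives $R'\leq0.8R$.

Next we nest the enclosing balls. Let $T^*:=(T\setminus T')\cup\{D(T')\}$, and let $D^*:=D(T^*)$ have center $c^*$ and radius $R^*\geq R$. In every direction, the gaps of $T^*$ are contained in those of $T$, so $T^*$ is tight. Lemma~\ref{le:tight} and~\eqref{eq:merge} give
\[
(1-3\eps)R^*\leq W(T^*)=W(T)+R'-W(T')\leq(1+3\eps)R .
\]
Hence $R^*\leq(1+7\eps)R$, and Lemma~\ref{le:depth} applies to $T$ and $D^*$.

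Let $c'$ be the center of $D(T')$, and let $s:=|c'-c^*|\leq R^*-R'$. Take $x\in B\cap K(T')$ and write $x=c'+y$, so that $|y|\leq(1+2\eps)R'$. Then
\[
(1-5\delta)R\ \leq\ |x-c^*|\ \leq\ s+|y|\ \leq\ (1+9\eps)R .
\]
Since $R'\leq0.8R$, this forces $s\geq R/10$. Let $v:=(c'-c^*)/s$. The identity
\[
|x-c^*|^2=(s+|y|)^2-2s\,(|y|-\ip yv)
\]
shows that $|y|-\ip yv=O(\delta)R$, with an absolute implied constant. Therefore
\[
\bigl|y-|y|v\bigr|^2=2|y|\,(|y|-\ip yv)=O(\delta)R^2 .
\]
As $x-c^*=(s+|y|)v+(y-|y|v)$, the point $x$ is within distance $O(\sqrt\delta)R$ of $c^*+Rv$. The same holds for a point $x'\in B'\cap K(T')$. For small enough $\eps$ we get $|x-x'|<R/1000$. Since $x\in K(T)$, this contradicts Lemma~\ref{le:apart} for $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
Part (ii) is Lemma~\ref{le:apart}. The root has no neighbors. A child of a loose node gains no neighbor, and a child of a tight node gains at most one. So (i) follows from Lemma~\ref{le:two} by induction.

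Part (iii) holds by definition for loose nodes, so let $S$ be tight and $R:=R(S)$. By Lemma~\ref{le:tight} and~\eqref{eq:identity}, the middle half of the span has length at least $(1-3\delta^2)R$. The part of the span where $m_u\neq1$ has measure at most $(\eps+4\delta^2)R$.

For (G2) we use the Hardy--Littlewood inequality on the line: if $g\geq0$ is integrable, the union of all intervals $I$ with $\int_Ig>\delta|I|$ has measure at most $(2/\delta)\int g$. With $g=(m_u-1)^+$, this excludes measure at most $8\delta R$.

For (G3), fix a neighbor $B'$. Every $B\in S$ with $r(B)+\dist(B,B')<R/20$ lies in the ball of radius $r(B')+R/10$ concentric with $B'$. By~\eqref{eq:merge}, such balls have total radius at most $R/10$, so their intervals have total length at most $R/5$. There are at most two neighbors. Altogether, the good heights have measure at least $(3/5-O(\delta))R\geq\eps R$.
\end{proof}

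\subsection{The algorithm}
Theorem~\ref{th:structure} has two uses. Part (iii) lets us take all cuts from a sparse set of canonical heights. Parts (i) and (ii) let us describe each node by a canonical polytope and a few balls. Together they give our main result.

\begin{theorem}\label{th:main}
For every fixed $d\geq2$ there is a constant $c_d$ such that the minimum radius-sum problem for $n$ points in $\Reals^d$ and any $k$ can be solved
\begin{enumerate}[(a)]
\item in $O(k^2n^{3d+3}\log^{c_d}n)$ time by a randomized algorithm that always returns a cover by at most $k$ balls, and returns an optimal one with probability at least $1-1/n$;
\item in $O(k^{c_d}n^{3d+3}\log n)$ time by a deterministic algorithm.
\end{enumerate}
\end{theorem}

\subsubsection{The canonical heights}
Choose an integer $J$ with $2^J\geq\mathrm{diam}(P)$. For each integer $j\leq J$ we define a set $A_j\subset\Reals$. For part (a), draw $\mu=\Theta(\log n)$ independent uniform shifts $s_1,\dots,s_\mu\in[0,2^J)$, and let
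\[
A_j:=\bigcup_{i=1}^{\mu}\bigl(\{s_i,-s_i\}+2^j\mathbb Z\bigr).
\]
For part (b), let $\mu$ be the smallest power of two that is at least $8k$, and let $A_j:=(2^j/\mu)\mathbb Z$.

In both cases $A_j=-A_j$ and $A_j\subseteq A_{j-1}$. Consecutive elements of $A_j$ are at most $2^j$ apart, and an interval of length $2^j$ contains $O(\mu)$ of them.

The \emph{level} of a family $S\subseteq\BB$ with $R(S)>0$ is the integer $j(S)$ with $\eps R(S)/2<2^{j(S)}\leq\eps R(S)$. Each ball of $S$ contains a point of $P(S)$ and has radius at most $\mathrm{diam}(P(S))$. Hence
\begin{equation}\label{eq:diam}
R(S)/3\leq\mathrm{diam}(P(S))\leq2R(S),
\end{equation}
and in particular $j(S)\leq J$.

\begin{lemma}\label{le:tree}
With probability at least $1-1/n$ in case (a), and always in case (b), there is a cut tree in which every node $S$ with $|S|\geq2$ is cut at a height in $A_{j(S)}$.
\end{lemma}
\begin{proof}
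We grow the tree from the root. It suffices that $A_{j(S)}$ meets the set $G$ of good heights for every possible node $S$. The set $G$ depends only on $S$ and, if $S$ is tight, on its at most two neighbors. By Theorem~\ref{th:structure}, it has measure at least $\eps R(S)\geq2^{j(S)}$.

In case (a), cover the span by at most $5/\eps$ half-open intervals of length $2^{j(S)}$. The set $G$ fills at least an $\eps/5$ fraction of one of them, so each shift hits $G$ with probability at least $\eps/5$. A node consists of the balls of $\BB$ contained in an intersection of open halfspaces $\ip xu<a_u$, one for each $u\in U$, where $a_u=\infty$ is allowed. Over all cut trees there are thus at most $(k+1)^{|U|}$ different nodes, and at most $(k+1)^{|U|+2}$ sets $G$. A union bound finishes this case.

In case (b), note that every interval violating the inequality in (G2) overlaps a component of $\{m_u\geq2\}$ of positive length. Such a component is itself a violating interval. So the heights that fail (G2) form at most $k$ intervals. Their endpoints, the endpoints of the intervals of the balls, and those of the middle half divide the line into at most $4k+3$ open intervals. Each of these is entirely good or entirely bad, and this also holds for loose $S$. Hence $G$ contains an interval of length at least $2^{j(S)}/(7k)$, and this interval meets $A_{j(S)}$.
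\end{proof}

From now on we fix such a tree. It is used only in the analysis.

\subsubsection{The best cover with canonical cuts}
The algorithm has three steps.
\begin{enumerate}
\item Generate the point sets described by a canonical polytope and at most two balls.
\item Generate the ways of removing one more ball from such a set.
\item Compute covers of the sets by dynamic programming, from small sets to large ones.
\end{enumerate}

\mypara{Step 1: Generating subproblems.}
Let $C:=2^{20}/\eps$. A \emph{frame} is a pair $(p,j)$ with $p\in P$ such that $2^j\leq|p-q|\leq C2^j$ for some $q\in P$. Each point has $O(n)$ frames. A \emph{cell} of the frame is a tuple $(a_u)_{u\in U}$ of elements of $A_j$ with
\[
|a_u-\ip pu|\leq C2^j\quad\text{and}\quad -a_{-u}<a_u\qquad\text{for all }u\in U .
\]
It represents the polytope $\{x:\ip xu\leq a_u\text{ for all }u\in U\}$. A frame has $\mu^{O(1)}$ cells, where the exponent depends on $d$. To \emph{split} a cell, we choose $u\in U$ and $a\in A_j$ with $-a_{-u}<a<a_u$, and replace either $a_u$ by $a$, or $a_{-u}$ by $-a$. This gives two cells of the same frame whose union is the original cell.

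A \emph{description} consists of a frame, a cell $X$ of it, and a set $F\subseteq\CC$ with $|F|\leq2$. It describes the set
\[
Q(X,F):=(P\cap X)\setminus\textstyle\bigcup F .
\]
Let $\QQ$ consist of all described sets, the singletons, and the empty set. There are $n^{2d+4}\mu^{O(1)}$ descriptions. We compute each described set in $O(n)$ time and identify equal sets using a trie. We store the descriptions in a search tree, each with a pointer to its set.

For a node $S$ with $R(S)>0$, define $X(S)$ by taking $a_u$ to be the smallest element of $A_{j(S)}$ larger than $h_u(S)$. The cuts of the ancestors of $S$ have their heights in $A_{j(S)}$, because the sets $A_j$ are nested. Hence $X(S)\subseteq K(S)$. By~\eqref{eq:diam}, the pair $(p,j(S)-15)$ is a frame for every $p\in P(S)$, and $X(S)$ is one of its cells. If $F$ is the set of neighbors of $S$ and $|F|\leq2$, then
\begin{equation}\label{eq:described}
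P(S)=Q(X(S),F)\in\QQ .
\end{equation}

\mypara{Step 2: Generating removals.}
For each $B\in\CC$ fix a point $p_B\in P\cap B$. A \emph{removal} is a ball $B\in\CC$ together with a description $(X,F)$ in a frame $(p_B,j)$, such that $p_B\in Q(X,F)$. If $|F|=2$, we require in addition that
\begin{equation}\label{eq:scale}
2^j\ \leq\ \max_{B'\in F}\dist(p_B,B')\ \leq\ C2^j .
\end{equation}
There are $n^{2d+3}\mu^{O(1)}$ removals with $|F|\leq1$. When $|F|=2$, condition~\eqref{eq:scale} leaves $O(1)$ frames for each triple of balls. So there are $n^{3d+3}\mu^{O(1)}$ removals in total, and we can list them with a logarithmic overhead.

\mypara{Step 3: Evaluating subproblems.}
For each $Q\in\QQ$ we compute a vector $\val(Q)$ indexed by $i=0,\dots,k$. Its entry $\val(Q)[i]$ is either $\infty$ or the cost of a cover of $Q$ by at most $i$ balls. We write $(f\oplus g)[i]:=\min_{i'+i''=i}(f[i']+g[i''])$.

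Let $\val(\emptyset):=0$. We treat the other sets $Q$ in order of increasing size, and let $\val(Q)$ be the entrywise minimum of the following candidates.
\begin{description}
\item[(V1)] The radius of the smallest enclosing ball of $Q$, for all $i\geq1$.
\item[(V2)] The vector $\val(Q(X_1,F))\oplus\val(Q(X_2,F))$, for each description $(X,F)$ of $Q$ and each split of $X$ into $X_1,X_2$ for which both sets are proper subsets of $Q$.
\item[(V3)] The value $r(B)+g(X)[i-1]$ for $i\geq1$, for each removal $(B,X,F)$ with $Q(X,F)=Q$. The auxiliary table $g$ is defined next.
\end{description}
The table $g$ belongs to one removal. It has a vector $g(Y)$ for every cell $Y$ obtainable from $X$ by repeated splitting, and we fill it from the bottom up. The candidates for $g(Y)$ are the vectors $g(Y_1)\oplus g(Y_2)$ over all splits of $Y$, and possibly one more. Let $F_Y$ be the set of balls in $F\cup\{B\}$ that meet $Y$. If $|F_Y|\leq2$, then $\val(Q(Y,F_Y))$ is also a candidate. This vector is already known, since $Q(Y,F_Y)=(Q\cap Y)\setminus B$ is a subset of $Q$ that omits $p_B$. We take the entrywise minimum, which is $\infty$ if there is no candidate.

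By induction, every finite entry of $g(Y)$ is the cost of a cover of $(Q\cap Y)\setminus B$ within the stated budget. Likewise, every finite entry of $\val(Q)$ is the cost of such a cover of $Q$.

\begin{lemma}\label{le:correct}
Every node $S$ with at most two neighbors satisfies $\val(P(S))[|S|]\leq W(S)$.
\end{lemma}
\begin{proof}
We use induction on $|S|$. The case $|S|=1$ is covered by (V1). Otherwise let $F$ be the set of neighbors of $S$, and let $X:=X(S)$, $R:=R(S)$, and $j:=j(S)-15$. In a frame $(p,j)$ with $p\in P(S)$, the cut of $S$ splits $X$ into two cells $X_1,X_2$.

If $S$ is loose, the sets $Q(X_1,F)$ and $Q(X_2,F)$ are the point sets of its children. The children have at most two neighbors, so (V2) and the induction hypothesis give the claim.

Now let $S$ be tight, let $B$ be the ball removed at $S$, and use the frame $(p_B,j)$. If $|F|=2$, the maximum in~\eqref{eq:scale} is at least $R/1000$ by Theorem~\ref{th:structure}(ii), and at most $\mathrm{diam}(K(S))\leq3R$. Hence $(B,X,F)$ is a removal, and by (V3) it suffices to prove $g(X)[|S|-1]\leq W(S)-r(B)$.

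If $|F|\leq1$, the children again have at most two neighbors. The bound follows from the split into $X_1,X_2$, since each of these cells describes the point set of a child or the empty set. So assume $|F|=2$. By Theorem~\ref{th:structure}(ii),
\begin{equation}\label{eq:small}
\text{every subset of $K(S)$ of diameter less than $R/1000$ misses a ball of $F$.}
\end{equation}

\mypara{Claim:} Let $S'$ be either empty or a proper descendant of $S$ whose neighbors all belong to $F\cup\{B\}$. Let $Y=(a_u)_{u\in U}$ be a cell in the table $g$ that meets no ball of $\BB$ outside $S'\cup F\cup\{B\}$. If $S'\neq\emptyset$, assume also that $a_u>h_u(S')$ for all $u$. Then $g(Y)[|S'|]\leq W(S')$.

\medskip
The claim applies to $X_1$ and $X_2$ with the corresponding children, so it implies the lemma. We prove it by induction on $|S'|$.

If $S'=\emptyset$, split $Y$ until no split is possible. Each final cell has width at most $2^j$ in all canonical directions, so it misses a ball of $F$ by~\eqref{eq:small}. It describes the empty set, and hence $g(Y)[0]=0$.

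If $S'\neq\emptyset$, lower the entries $a_u$ one at a time to the smallest element of $A_j$ larger than $h_u(S')$. Each change is a split whose other part meets no ball of $S'$, and that part costs nothing by the previous paragraph. It thus suffices to treat the resulting cell $Y'$. There are three cases.
\begin{itemize}
\item \emph{Case (i): $R(S')<R/10^4$.} Both $K(S')$ and $Y'$ have diameter less than $R/1000$. By~\eqref{eq:small}, the node $S'$ has at most two neighbors and $|F_{Y'}|\leq2$. Hence $\val(P(S'))$ is a candidate for $g(Y')$, and the induction hypothesis of the lemma applies to it.
\item \emph{Case (ii): $R(S')\geq R/10^4$, and $S'$ has at most two neighbors.} Here $j(S')\geq j$, so $Y'\subseteq X(S')\subseteq K(S')$. Again $|F_{Y'}|\leq2$, and we conclude as in Case (i).
\item \emph{Case (iii): $R(S')\geq R/10^4$, and $S'$ has three neighbors.} By Theorem~\ref{th:structure}(i), $S'$ is loose, so it has at least two balls and its cut removes none of them. The height of the cut is in $A_{j(S')}\subseteq A_j$. The cut therefore splits $Y'$ into two cells, which satisfy the hypotheses of the claim for the two children of $S'$.\qedhere
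\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The root $\BB$ has no neighbors, so $P\in\QQ$ by~\eqref{eq:described}, for any choice of shifts. We return the cover behind the smallest entry of $\val(P)$, which is recovered by storing the best choices. By Lemmas~\ref{le:tree} and~\ref{le:correct}, it is optimal with the stated probability.

Step 1 and the candidates (V1) take $O(n)$ time per description~\cite{cm}. This is $n^{2d+5}\mu^{O(1)}$ in total, and $2d+5\leq3d+3$. Testing whether a ball meets a cell takes constant time, a lookup takes $O(\log n)$ time, and $\oplus$ takes $O(k^2)$ time. So (V2) and (V3) cost $(k^2+\log n)\mu^{O(1)}$ per description or removal. The total is $(k^2+\log n)\,n^{3d+3}\mu^{O(1)}$, with $\mu=O(\log n)$ in case (a) and $\mu=O(k)$ in case (b).
\end{proof}

\section{The lower bound}

\begin{theorem}\label{th:lower}
The minimum radius-sum problem is $\mathrm{W}[1]$-hard when parameterized by $d$. Unless ETH fails, it cannot be solved in $f(d)\cdot n^{o(d)}$ time for any computable function $f$. This holds for rational coordinates with $O(\log n)$ bits.
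\end{theorem}

For randomized algorithms, the same conclusion holds under the randomized version of ETH. We pass through the problem of satisfying many linear inequalities, whose hardness in the dimension is due to Giannopoulos et al.~\cite{gkr}. We need a version that tolerates small errors, so we include a construction.

\begin{proof}
We reduce from finding a clique of size $t$ in a graph with $N\geq t\geq2$ vertices and at least one edge. This problem is $\mathrm W[1]$-hard, and under ETH it has no $f(t)N^{o(t)}$-time algorithm~\cite{chkx}.

\mypara{Step 1: From cliques to inequalities.}
Label the vertices $2,4,\dots,2N$. For $x=(\xi_1,\zeta_1,\dots,\xi_t,\zeta_t)\in\Reals^{2t}$, an index $i\leq t$, and an integer $2\leq v\leq2N$, let
\[
\lambda_{i,v}(x):=\zeta_i-2v\xi_i+v^2 .
\]
For all $i<j$ and each ordered pair $(v,w)$ of adjacent vertices, take the \emph{soft} inequality $\lambda_{i,v}+\lambda_{j,w}\leq0$. Let $s$ be their number. For all $i$ and $v$, take $s+1$ copies of the \emph{hard} inequality $\lambda_{i,v}\geq0$. Let $M$ be the total number of inequalities, and put $k:=s-\binom t2+1<M$.

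A clique $v_1,\dots,v_t$ gives the solution $(\xi_i,\zeta_i)=(v_i,v_i^2)$, which violates at most $k-1$ inequalities.

Conversely, suppose some $x$ violates at most $k-1$ inequalities by more than $1/4$. Then all $\lambda_{i,v}(x)\geq-1/4$, and at least $\binom t2$ soft inequalities hold up to an error of $1/4$. In each of these, both terms are at most $1/2$. For each $i$, at most one vertex $v$ has $\lambda_{i,v}(x)\leq1/2$, since the midpoint of two such vertices would have value at most $1/2-1$. So every pair $i<j$ accounts for exactly one of these soft inequalities, and the vertices involved form a clique.

Rescale the inequalities to the form $\ip{a_l}x\geq b_l$ with $|a_l|=1$, for $l=1,\dots,M$. The original normals have length at most $6N$, so an error of $1/(24N)$ is now tolerated.

\mypara{Step 2: From inequalities to points.}
Let $L=N^{O(1)}$ be an integer that is at least $M$, $24N$, all $|b_l|$, and the norm of every solution arising from a clique. Put $\tau:=L^{-4}$. In $\Reals\times\Reals^{2t}$, take the \emph{axis points} $(h,0)$ for all multiples $h\in[-1,1]$ of $\tau^2$, and the \emph{test points}
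\[
p_l:=(h_l,\rho_la_l),\qquad h_l:=\frac l{2M},\qquad\rho_l:=\sqrt{1-h_l^2}+\tau b_l\geq0.8 .
\]
Note that $h_l^2+\rho_l^2=1+2\tau\rho_lb_l-\tau^2b_l^2$.

Suppose there is a clique, with solution $x$. The squared distance from $(0,\tau x)$ to any axis point is at most $1+\tau^2|x|^2$. By the last identity, the same holds for $p_l$ whenever $\ip{a_l}x\geq b_l$. One ball and at most $k-1$ balls of radius zero thus give a cover of cost at most $1+\tau^2L^2$.

Conversely, consider a cover by at most $k$ balls of cost at most $1+2\tau^2L^2$. Let $\ell(B)$ be the length of $B\cap([-1,1]\times\{0\})$. Since all axis points are covered, $\sum_B\ell(B)\geq2-k\tau^2$. Therefore
\[
\sum_B\bigl(r(B)-\ell(B)/2\bigr)\leq\Delta:=3\tau^2L^2,
\]
and all terms of this sum are non-negative.

As $M>k$, some ball $H$ contains two test points. Let it have center $(c,y)$ and radius $r\geq1/(4M)>\Delta$. It meets the axis in an interval $[c-q,c+q]$, where $q^2=r^2-|y|^2$ and $r-\Delta\leq\ell(H)/2\leq q\leq r$. This interval is contained in $[-1-2\Delta,\,1+2\Delta]$. Furthermore $|y|^2\leq2r\Delta\leq4\Delta$, and so $r\geq0.8-|y|>0.7$. The cover cannot afford two such balls. Thus each other ball contains at most one test point, and $H$ misses at most $k-1$ of them.

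For every $p_l\in H$ we have
\[
\rho_l^2-2\rho_l\ip{a_l}y\ \leq\ (c+q-h_l)(h_l-c+q)\ \leq\ (1+2\Delta)^2-h_l^2 .
\]
Substituting the identity for $h_l^2+\rho_l^2$ gives $2\rho_l(\tau b_l-\ip{a_l}y)\leq5\Delta+\tau^2L^2$. Hence
\[
\ip{a_l}{y/\tau}\ \geq\ b_l-10\tau L^2\ \geq\ b_l-\frac1{24N}.
\]
By Step 1, applied to $x=y/\tau$, the graph has a clique of size $t$.

Finally, round all coordinates to multiples of $L^{-11}$. Each point moves by at most $L^{-10}$, so the optimal cost changes by at most $kL^{-10}<\tau^2L^2/2$. The threshold $1+\frac32\tau^2L^2$ still separates the two cases. We have $d=2t+1$ and $n=N^{O(1)}$, with an exponent independent of $t$, and the theorem follows.
\end{proof}

\section{Concluding remarks}
Theorems~\ref{th:main} and~\ref{th:lower} determine the exponent of $n$ up to a constant factor, but leave that factor open. The number $3d+3$ reflects three balls: the two neighbors of a tight node and the ball removed from it. Two neighbors occur naturally along a chain of almost touching balls. Going below $n^9$ in the plane may therefore require describing a neighbor by fewer than three points.

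The constant $c_d$ is proportional to the number of canonical directions, and our $\eps$ is extremely small. For small $k$, the algorithm of da Fonseca and Gerard~\cite{fg} remains the method of choice, and an algorithm that is practical for all $k$ is still missing.

Our proof relies on the constant $1$ in~\eqref{eq:merge}, which is lost when the centers must be input points. It thus does not improve the bounds of~\cite{gkkpv,bbgh} for that variant. It would be interesting to know whether a comparable bound on the number of neighbors holds there.

\end{document}
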